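\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Curr}{\mathrm{Curr}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title{Sharp finite spectral rigidity of automorphic orbits in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carette, Francaviglia, Kapovich and Martino proved that orbits of ample subgroups of $\Aut(F_N)$ are spectrally rigid, with one exception in rank two: the translation lengths of their elements separate the points of Outer space $\cvn$. We prove that if $Hg$ is a spectrally rigid orbit of any subgroup $H\le\Aut(F_N)$, then every $T\in\cvn$ is determined, among all very small trees, by the lengths of $3N-3$ elements of $Hg$. This number is optimal at every point: no $3N-4$ elements of $F_N$ determine $T$, even locally. We also prove that for $N\ge3$ no automorphic orbit separates the points of the closure of Outer space.
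\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A negatively curved metric on a closed surface is determined by the lengths of its closed geodesics, regarded as a function of their free homotopy classes \cite{Cr,Ot}. Whenever such a \emph{marked length spectrum rigidity} theorem holds, one can ask which lengths are needed, and how many.

We study these questions for the Culler--Vogtmann Outer space $\cvn$ of minimal free simplicial actions of the free group $F_N$, $N\ge 2$, on metric trees \cite{CV}. It has dimension $3N-3$, and its closure $\cvnbar$ consists of the minimal very small actions on $\R$-trees. A tree $T\in\cvnbar$ is determined by its translation length function $\|\cdot\|_T$. A set $S\subseteq F_N$ is \emph{spectrally rigid} if the lengths of its elements separate the points of $\cvn$. It is \emph{strongly spectrally rigid} if they separate the points of $\cvnbar$.

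No finite set is spectrally rigid \cite{SV,CLS}, and neither is an orbit of a single automorphism \cite{Ra1}. Rigid sets include random trajectories \cite{Ka2}, cosets of nontrivial normal subgroups \cite{Ra2}, and sets whose density decays slowly enough \cite{Ca}. Call $H\le\Aut(F_N)$ \emph{ample} if its image in $\Out(F_N)$ contains an infinite normal subgroup. The main theorem of Carette, Francaviglia, Kapovich and Martino \cite{CFKM} says that $Hg$ is spectrally rigid when $H$ is ample and $g\neq1$, unless $N=2$ and $g$ is conjugate to a power of the commutator of a basis. Their proof recovers lengths as limits, so it uses infinitely many elements of the orbit. For the set of all primitive elements they prove more: each $T\in\cvn$ is determined within $\cvn$ by the almost simple curves of the graph $T/F_N$. These form a finite set, which can be exponentially large in $N$.

We show that every rigid orbit has such a finite determination property, and we find the exact number of elements needed.

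\begin{theor}\label{thm:A}
Let $N\ge2$ and let $T\in\cvn$.
\begin{enumerate}
\item Let $S$ be a spectrally rigid set contained in a finite union of $\Aut(F_N)$-orbits. Then there are $s_1,\dots,s_{3N-3}\in S$ such that the only $T'\in\cvnbar$ with $\|s_i\|_{T'}=\|s_i\|_T$ for all $i$ is $T$. Moreover, there is a constant $K$ such that for all $T'\in\cvnbar$ and $x\in F_N$
\[
\bigl|\,\|x\|_{T'}-\|x\|_T\bigr|\le K\,\|x\|_T\,\max_i\bigl|\,\|s_i\|_{T'}-\|s_i\|_T\bigr|.
\]
\item For any $3N-4$ elements of $F_N$ there is a nonconstant path in $\cvn$, starting at $T$, along which their lengths are constant.
\end{enumerate}
\end{theor}

Part (1) applies to every spectrally rigid orbit $Hg$, with no assumption on the subgroup $H$. In particular it applies to all the orbits in the theorem of \cite{CFKM}, such as the orbits of nontrivial elements under the Torelli group for $N\ge3$. The elements $s_i$ must depend on $T$, since no finite set is rigid.

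In Theorem~\ref{thm:A} the tree $T'$ may lie in the boundary of Outer space, but $T$ may not. It is asked in \cite[Problem 6.1]{CFKM} whether every nontrivial $\Aut(F_N)$-orbit is strongly spectrally rigid for $N\ge3$. Horbez \cite{Ho}, generalizing an example of Tao, showed that the answer is negative for elements of proper free factors. He also described all pairs of trees that primitive elements fail to separate. We show that the answer is negative for every element.

\begin{theor}\label{thm:B}
Let $N\ge3$ and let $S$ be a finite union of $\Aut(F_N)$-orbits. Then there is a one-parameter family of distinct simplicial trees in $\cvnbar$ whose length functions agree on $S$. In particular, no automorphic orbit is strongly spectrally rigid.
\end{theor}

Thus the assumption $T\in\cvn$ cannot be dropped from Theorem~\ref{thm:A}, even if all of $S$ is used. The assumption $N\ge3$ is needed in Theorem~\ref{thm:B}; see Remark~\ref{rem:two}.

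As in \cite{CFKM}, we treat primitive elements first and pass to other orbits by means of geodesic currents. In Section~\ref{s:pin} we show that determining a given $T\in\cvn$ is, under a properness assumption, an open condition on a tuple of currents. Section~\ref{s:prim} is the heart of the paper. There we find $3N-3$ primitive elements that determine $T$, by induction on $N$. Adding an edge to a graph adds three parameters, and we control them by three equations. Two of these involve \emph{differences} of lengths, which would seem to require additional elements. We avoid this by replacing one current $\eta$ from the previous rank with three small perturbations of it. Their differences give the two equations, while each of them still records $\eta$ to high accuracy. In Section~\ref{s:orb} we deduce part (1) of Theorem~\ref{thm:A}. Part (2) is proved in Section~\ref{s:low} by a degree argument, and Theorem~\ref{thm:B} in Section~\ref{s:strong} by Stallings folds.

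\section{Preliminaries}

\subsection{Outer space and its closure}

We identify a tree with its length function, so that $\cvnbar\subseteq\R^{F_N}$; see \cite{CM,CL,BF}. Put $\X_N=\cvnbar\cup\{0\}$, where $0$ is the action on a point. This is the closure of $\cvn$ in $\R^{F_N}$. Let $|T|$ be the sum of $\|x\|_T$ over the words $x$ of length at most $2$ in a fixed basis. Then $|T|>0$ for $T\neq0$, and the sets $\{T\in\X_N:|T|\le R\}$ are compact. A set on which $|T|$ is bounded is called \emph{bounded}. The restriction of a length function in $\X_N$ to a nonabelian free factor lies in the corresponding space for that factor.

In a very small tree the pointwise stabilizer of a nondegenerate arc is trivial or maximal cyclic. The \emph{characteristic set} of an isometry is its axis or its fixed set. We use the following standard facts \cite{CM,Pa}.
\begin{itemize}
\item[(T1)] If the characteristic sets of $a,b$ are at distance $\delta>0$, then $\|ab\|=\|a\|+\|b\|+2\delta$. If they meet, then $\|ab\|\le\|a\|+\|b\|$.
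\item[(T2)] Suppose that $a,b$ are hyperbolic and their axes meet. Then $\|ab\|=\|a\|+\|b\|$, unless the axes overlap in opposite directions along a length $\delta>0$. In that case $\|ab\|=\|a\|+\|b\|-2\delta$ if $\delta<\min(\|a\|,\|b\|)$, and $\|ab\|\le\bigl|\|a\|-\|b\|\bigr|$ otherwise.
\item[(T3)] An equivariant map from $T\in\cvn$ to $T'\in\cvnbar$ that is isometric on edges and injective on the directions at each vertex is an isometry.
\end{itemize}

\subsection{Geodesic currents}

We refer to \cite{Ka1} for the space $\Curr(F_N)$ of geodesic currents. Its projectivization $\mathbb P\Curr(F_N)$ is compact, and the multiples of the counting currents $\eta_x$, $x\ne1$, are dense in it. Kapovich and Lustig \cite{KL2} constructed a continuous intersection form $\langle T,\mu\rangle\geq 0$ on $\X_N\times\Curr(F_N)$. It is homogeneous in $T$ and linear in $\mu$, and $\langle T,\eta_x\rangle=\|x\|_T$. A \emph{signed current} is a difference of two currents. We extend the form linearly, and we say that signed currents converge if they can be written as differences of convergent sequences of currents.

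Let $T\in\cvn$ and $\Gamma=T/F_N$. A \emph{blow-up} of $\Gamma$ is a trivalent marked graph $\Delta$ obtained by replacing each vertex by a trivalent tree. There are finitely many, and each has $3N-3$ edges. Let $K_\Delta\subseteq\R^{E\Delta}$ be the cone of vectors that are nonnegative on the new edges. For small $v\in K_\Delta$ let $T+v\in\cvn$ be the tree obtained by adding $v$ to the edge lengths. Distinct small vectors in $K_\Delta$ give distinct trees, and the trees $T+v$, over all $\Delta$, form a neighborhood of $T$ in $\X_N$. We have
\begin{equation}\label{eq:lin}
\langle T+v,\mu\rangle=\langle T,\mu\rangle+\sum_{e\in E\Delta}v_e\,n_e(\mu).
\end{equation}
Here $n_e$ is continuous and linear, and $n_e(\eta_x)$ is the number of times that the circuit of $x$ crosses $e$.

\subsection{The minimal set}

The \emph{minimal set} $\M_N\subseteq\mathbb P\Curr(F_N)$ is the closure of the set of classes $[\eta_a]$ with $a$ primitive.

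\begin{lem}\label{lem:simple}
If $x_1,\dots,x_m$ are nontrivial elements of a proper free factor and $c_i>0$, then $[\sum c_i\eta_{x_i}]\in\M_N$.
\end{lem}

\begin{proof}
Commuting elements have proportional counting currents, so we may assume that no two $x_i$ commute. Let $z$ be a basis element of a complementary free factor. The element $y_k=z\,x_1^{\lfloor kc_1\rfloor}\cdots x_m^{\lfloor kc_m\rfloor}$ is primitive. The cancellation between consecutive powers is bounded independently of $k$, so $\eta_{y_k}/k\to\sum c_i\eta_{x_i}$.
\end{proof}

For $N\ge3$ let $\varphi\in\Out(F_N)$ be an atoroidal iwip, that is, an element with no periodic conjugacy class of nontrivial elements or of nontrivial proper free factors. It has an \emph{attracting current} $[\mu_\varphi]\in\M_N$, and $[\eta_{\varphi^k(x)}]\to[\mu_\varphi]$ for every $x\neq1$ \cite{Ma}.

\begin{prop}\label{prop:KL}
Let $N\ge3$.
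\begin{enumerate}
\item \textup{\cite{Ma,KL1}} The attracting currents of atoroidal iwips are dense in $\M_N$.
\item \textup{\cite[Theorem 1.3]{KL3}} For each atoroidal iwip $\varphi$ there is $T_\varphi\in\cvnbar$ with the following properties. A tree $T\in\cvnbar$ satisfies $\langle T,\mu_\varphi\rangle=0$ if and only if $[T]=[T_\varphi]$. A current $\mu\neq0$ satisfies $\langle T_\varphi,\mu\rangle=0$ if and only if $[\mu]=[\mu_\varphi]$.
\end{enumerate}
\end{prop}

In particular $\|x\|_{T_\varphi}>0$ for all $x\ne1$, since otherwise $\varphi$ would fix $[\eta_x]$.

\section{Pinning a tree}\label{s:pin}

\begin{defn}
A finite tuple $(\nu_i)$ of signed currents \emph{pins} $T\in\cvn$ if for every $T'\in\X_N$:
\begin{itemize}
\item[(P1)] $\langle T',\nu_i\rangle=\langle T,\nu_i\rangle$ for all $i$ implies $T'=T$;
\item[(P2)] $\langle T',\nu_i\rangle=0$ for all $i$ implies $T'=0$.
\end{itemize}
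Elements of $F_N$ pin $T$ if their counting currents do.
\end{defn}

This property depends only on the linear span of the tuple.

\begin{lem}\label{lem:three}
Let $T\in\cvn$ and $T_k\in\X_N\setminus\{T\}$. After passing to a subsequence, there are $c_k>0$, $\lambda\in\{0,1\}$ and $T_\infty\in\X_N$ such that
\[
c_k\bigl(\langle T_k,\cdot\rangle-\langle T,\cdot\rangle\bigr)\longrightarrow\langle T_\infty,\cdot\rangle-\lambda\langle T,\cdot\rangle
\]
uniformly on compact sets of currents, and one of the following holds.
\begin{itemize}
\item[(a)] $\lambda=1$ and $T_k\to T_\infty\neq T$.
\item[(b)] $\lambda=1$ and $T_k\to T\neq T_\infty$. Here $T_\infty$ can be chosen in any given neighborhood of $T$.
\item[(c)] $\lambda=0$, $c_k\to0$ and $c_kT_k\to T_\infty\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
If a subsequence converges to a tree other than $T$, take $c_k=1$. If the sequence is unbounded, take $c_k=1/|T_k|$ along a suitable subsequence. Otherwise $T_k\to T$. We may then assume that $T_k=T+v_k$ with all $v_k$ in one cone $K_\Delta$, and that $v_k/\|v_k\|\to v$. For small $r>0$ put $T_\infty=T+rv$ and $c_k=r/\|v_k\|$, and use \eqref{eq:lin}.
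\end{proof}

\begin{prop}\label{prop:open}
Suppose that $(\nu_i)$ pins $T$.
\begin{enumerate}
\item If $\nu_i^k\to\nu_i$ for each $i$, then $(\nu^k_i)$ pins $T$ for all large $k$.
\item There is a constant $K$ such that for all $T'\in\X_N$ and $x\in F_N$
\[
\bigl|\,\|x\|_{T'}-\|x\|_T\bigr|\le K\|x\|_T\max_i|\langle T',\nu_i\rangle-\langle T,\nu_i\rangle|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Condition (P2) holds for large $k$ by compactness of $\{|T'|=1\}$. Suppose that (P1) fails for infinitely many $k$, with witnesses $T_k\ne T$. Lemma~\ref{lem:three} gives
\begin{equation}\label{eq:bad}
\langle T_\infty,\nu_i\rangle=\lambda\langle T,\nu_i\rangle\quad\text{for all }i.
\end{equation}
This contradicts (P1) if $\lambda=1$, and (P2) if $\lambda=0$.

(2) Suppose that $T_k$ and $x_k$ violate the inequality with $K=k$, and apply Lemma~\ref{lem:three}. The currents $\eta_{x_k}/\|x_k\|_T$ lie in a compact set, so $c_k\bigl|\|x_k\|_{T_k}-\|x_k\|_T\bigr|/\|x_k\|_T$ is bounded. Hence $c_k\max_i|\langle T_k,\nu_i\rangle-\langle T,\nu_i\rangle|\to0$, which again gives \eqref{eq:bad}.
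\end{proof}

\section{Pinning by primitive elements}\label{s:prim}

\begin{thm}\label{thm:prim}
Let $N\ge2$. Every $T\in\cvn$ is pinned by $3N-3$ primitive elements. They can be chosen so that the circuit of one of them misses a nonseparating edge of $T/F_N$.
\end{thm}

The second sentence is included for the sake of the induction on $N$.

\subsection{The case $N=2$}

The graph $T/F_2$ is a barbell, a theta graph or a rose. Choose a basis $a,b$ represented by embedded circles. The circuit of $b$ misses a nonseparating edge.

For the barbell and the theta graph we use $a,b,ab$, as in \cite{CV2}. In the theta graph we orient $a$ and $b$ so that $ab$ is the third embedded circle. Let $T'$ give these elements the same lengths as $T$. For the barbell, (T1) shows that the axes of $a$ and $b$ in $T'$ are disjoint, at the same distance as in $T$. For the theta graph we have $\bigl|\|a\|-\|b\|\bigr|<\|ab\|<\|a\|+\|b\|$. By (T1) and (T2), the axes overlap in opposite directions along the same length as in $T$. In both cases $T'=T$ by (T3). Condition (P2) follows from (T1).

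For the rose, with $\|a\|_T=x$ and $\|b\|_T=y$, we use $b$, $ab^{-1}$ and $a^2b$. Suppose that in $T'$ they have lengths $y$, $x+y$ and $2x+y$, and put $x'=\|a\|_{T'}$. If $x'<x$, the characteristic sets of $a$ and $b$ are at distance $(x-x')/2$, so $\|a^2b\|\le x+x'+y<2x+y$. If $x'>x$, the axes overlap in the same direction, so $\|a^2b\|=2x'+y>2x+y$. Hence $x'=x$ and the axes meet. The lengths of $ab^{-1}$ and $a^2b$ exclude an overlap in either direction, so $T'=T$ by (T3).

To check (P2) for the rose, suppose that $b$ and $c=ab^{-1}$ are elliptic in $T'\neq0$. Their fixed sets are at some distance $\delta>0$. Since $T'$ is very small, $b^2$ has the same fixed set as $b$. Therefore $a^2b=cbcb^2$ has length $4\delta>0$.

\subsection{Removing an edge}

From now on $N\ge3$, and Theorem~\ref{thm:prim} is assumed in rank $N-1$. Choose a nonseparating edge $e$ of $\Gamma=T/F_N$. Let $\Gamma_A$ be the core of the graph obtained by deleting the interior of $e$. Let $Y\subseteq T$ be a component of its preimage, with stabilizer $A$. We can write $F_N=A*\langle t\rangle$, where the bridge between $Y$ and $tY$ is a segment $[p,tq]$ of length $\ell>0$, with $p,q\in Y$, and one of the following holds.
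\begin{itemize}
\item[(I)] The edge $e$ is not a loop. Then $[p,tq]$ is a lift of $e$, and $q\notin Ap$.
\item[(II)] The edge $e$ is a loop, joined to $\Gamma_A$ by an arc of length $h\ge0$. Then $q=p$, the axis of $t$ is at distance $h$ from $Y$, and $p$ is the point of $Y$ closest to it. Here $\ell=\tau+2h$, where $\tau=\|t\|_T$.
\end{itemize}
By induction, the $A$-tree $Y$ is pinned by primitive elements $s_1,\dots,s_{3N-6}$ of $A$, and the circuit of $s_1$ misses a nonseparating edge of $\Gamma_A$.

Let $\E\subseteq\X_N$ be the closed set of trees whose length function agrees with that of $T$ on $A$. For $T'\in\E$ we identify the minimal $A$-subtree of $T'$ with $Y$ by the unique equivariant isometry. Put $\rho(T')=d_{T'}(p,tq)$.

\begin{lem}\label{lem:rho}
There is a constant $K$ with $|T'|\le K(1+\rho(T'))$ on $\E$. The function $\rho$ is bounded on bounded subsets of $\E$.
\end{lem}

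\begin{proof}
Each element of $A$ moves $p$ by a constant amount, and $t$ moves it by at most $\rho+d(p,q)$. This gives the first claim.

For the second, choose $a,b\in A$ with disjoint axes, and let $I\subseteq Y$ be the bridge between them. The geodesic from $I$ to $tI$ runs along at most one of these two axes, and along at most one of their $t$-translates. So for some $x,y\in\{a,b\}$ the axes of $x$ and $tyt^{-1}$ are at distance at least $d(I,tI)$. By (T1), $d(I,tI)\le\frac12\|xtyt^{-1}\|_{T'}$.
\end{proof}

Choose a point $y_0$ in the interior of the nonseparating edge of $\Gamma_A$ missed by $s_1$, different from the images of $p$ and $q$. Remove the lifts of $y_0$ from $Y$. Let $Y_p,Y_q$ be the components containing $p,q$, and let $B_p,B_q$ be their stabilizers. These are proper free factors of $A$, and each contains a conjugate of $s_1$.

\begin{lem}\label{lem:dir}
All but at most two of the directions of $Y$ at $p$ contain the attracting fixed point of an element of $B_p$. The same holds for $q$ and $B_q$.
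\end{lem}

\begin{proof}
The tree $Y_p$ is the universal cover of $\Gamma_A\setminus\{y_0\}$. This graph consists of a core together with finite hanging trees, and the only extremities of those trees are the two open ends at $y_0$. A bounded component of $Y_p\setminus\{p\}$ lies in a lift of a hanging tree and contains an open end. Distinct bounded components have disjoint projections, so there are at most two of them. An unbounded component contains a nonempty open subset of $\partial B_p$, in which attracting fixed points are dense.
\end{proof}

Number the directions of $Y$ at $p$ by $1,\dots,m$, where $m\ge2$, so that any exceptional ones are among the first two. For $i\ge3$ choose $b_i\in B_p$ whose attracting fixed point $\xi_i$ lies in direction $i$. For $i=1,2$ let $\xi_i$ be the attracting fixed point, in direction $i$, of an element of $A$. We require that $\xi_2$ is not the repelling fixed point of any $b_i$. In the same way choose $\zeta_1,\dots,\zeta_n\in\partial Y$ in the $n$ directions at $q$, using elements of $B_q$. In case (II) we take $\zeta_j=\xi_j$.

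\subsection{Renormalized distances}

\begin{lem}\label{lem:overlap}
There is a constant $L$ such that $[p,\xi_i)\cap t[q,\zeta_j)$ has length at most $L$, for all $i,j$ and all $T'\in\E$.
\end{lem}

\begin{proof}
Apart from initial segments of fixed length, these two rays lie on the axes of fixed nontrivial elements $x\in A$ and $y\in tAt^{-1}$. The lengths of $x$ and $y$ do not depend on $T'$. If the axes overlapped in a length greater than $4\|x\|+2\|y\|$, then $[x,y]$ and $[x^2,y]$ would fix a common nondegenerate arc. These commutators do not commute, because $x,y$ freely generate a free group. This is impossible in a very small tree.
\end{proof}

For $T'\in\E$ we can therefore define
\[
D_{ij}(T')=d_{T'}(x,ty)-d(p,x)-d(q,y),
\]
where $x\in[p,\xi_i)$ and $y\in[q,\zeta_j)$ are sufficiently far out. Note that $D_{ij}(T)=\ell$.

\begin{lem}\label{lem:formula}
For every $R$ there are open neighborhoods $U_i$ of $\xi_i$ and $V_j$ of $\zeta_j$ in $A\cup\partial A$ with the following property. If $u\in A$ satisfies $u^{-1}\in U_i$ and $u\in V_j$, then
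\[
\|tu\|_{T'}=d(q,up)+D_{ij}(T')\qquad\text{for all }T'\in\E\text{ with }\rho(T')\le R.
\]
\end{lem}

We say that such an element $u$ has \emph{type $(i,j)$} for $R$. Elements of every type exist, since $A$ is nonabelian.

\begin{proof}
Let $\Lambda$ be the line from $\xi_i$ to $t\zeta_j$ in $T'$. The part of $[p,\xi_i)$ off $\Lambda$ lies in $[p,tq]\cup t[q,\zeta_j)$, so it has length at most $R+L$. The same bound holds for $t[q,\zeta_j)$. The projections of $p$ and $tq$ to $\Lambda$ are at most $R$ apart. Put $r=2R+L$, and take $x\in[p,\xi_i)$ and $y\in[q,\zeta_j)$ at distance $r$ from $p$ and $q$ respectively. Then $x$ and $ty$ lie on $\Lambda$ in this order, and $d(x,ty)=2r+D_{ij}$.

Choose $U_i$ and $V_j$ so that $[p,u^{-1}q]$ follows $[p,\xi_i)$, and $[q,up]$ follows $[q,\zeta_j)$, for a length of at least $2r+1$. The segment $t[y,ux]$ then has length $d(q,up)-2r>0$ and leaves $ty$ along $\Lambda$ towards $t\zeta_j$. Its translate by $(tu)^{-1}$ is $[u^{-1}y,x]$, which arrives at $x$ along $\Lambda$ from $\xi_i$. Hence $[x,ty]\cup t[y,ux]$ is a fundamental domain for the axis of $tu$.
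\end{proof}

By Lemmas~\ref{lem:rho} and~\ref{lem:formula}, on each bounded subset of $\E$ the function $D_{ij}$ is the length of a fixed element minus a constant. In particular it is continuous. Put
\[
\Phi=\sum_{i=2}^m(D_{11}-D_{i1}),\qquad \Psi=\sum_{j=2}^n(D_{11}-D_{1j}).
\]
Let $o_i$ be the length of $[p,t\zeta_1)\cap[p,\xi_i)$, and let $o_j'$ be the length of $[q,t^{-1}\xi_1)\cap[q,\zeta_j)$. Then $D_{i1}+2o_i$ is independent of $i$, and $D_{1j}+2o'_j$ is independent of $j$. Therefore
\begin{equation}\label{eq:star}
\Phi=2\sum_{i\ge2}(o_i-o_1),\qquad\Psi=2\sum_{j\ge2}(o'_j-o'_1).
\end{equation}
At most one $o_i$ is nonzero, and likewise for the $o_j'$. The chosen rays represent all directions of $Y$ at $p$ and at $q$. It follows that
\begin{equation}\label{eq:leave}
\Phi=0\iff[p,t\zeta_1)\cap Y=\{p\},\qquad \Psi=0\iff[q,t^{-1}\xi_1)\cap Y=\{q\}.
\end{equation}

\subsection{Three equations}

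Let $\C\subseteq\E$ be the set of trees satisfying $\Phi=0$ together with the equation
\[
\begin{cases}
\Psi=0&\text{in case (I)},\\
D_{11}=\ell&\text{in case (II) with }h>0,\\
D_{11}+\Psi=\ell&\text{in case (II) with }h=0.
\end{cases}
\]
The set $\C$ is closed and contains $T$. For a suitable $\theta\in\{\frac1{n-1},0,\frac1n\}$, it is the level set through $T$ of the two functions
\begin{equation}\label{eq:two}
D_{11}-\frac1{m-1}\sum_{i\ge2}D_{i1},\qquad D_{11}-\theta\sum_{j\ge2}D_{1j}.
\end{equation}

\begin{lem}\label{lem:curve}
There are a primitive element $s_0$ and a constant $K$ such that for every $T'\in\C$:
\begin{enumerate}
\item $\|s_0\|_{T'}=\|s_0\|_T$ implies $T'=T$;
\item $\rho(T')\le K(1+\|s_0\|_{T'})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T'\in\C$, and let $\Lambda$ be the oriented line from $\xi_1$ to $t\zeta_1$. It contains $p$, by \eqref{eq:leave}.

\smallskip
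\textbf{Case (I).} By \eqref{eq:leave} the line $\Lambda$ also contains $tq$. So $D_{11}$ is the signed distance from $p$ to $tq$ along $\Lambda$, and $\rho=|D_{11}|$.

If $D_{11}\le0$, then $[tq,p]\subseteq[p,\xi_1)\cap t[q,\zeta_1)$, so $\rho\le L$. If $D_{11}>0$, then $[p,tq]$ meets $Y$ only in $p$ and $tY$ only in $tq$. Since $q\notin Ap$, (T3) shows that $T'$ is obtained from $T$ by changing the length of $e$ to $D_{11}$.

Let $u$ have type $(1,1)$ for $R=L$, and put $s_0=tu$. In both situations $\|s_0\|_{T'}=d(q,up)+D_{11}(T')$. Both claims follow.

\smallskip
\textbf{Case (II).} We take $s_0=t$. Write $\omega=\xi_1=\zeta_1$ and $\tau'=\|t\|_{T'}$. Since $t\omega\ne\omega$ by Lemma~\ref{lem:overlap}, the end $\omega$ has a projection $z$ to the characteristic set of $t$. The lines from $\omega$ to $t^{\pm1}\omega$ are
\[
(\omega,z]\cup[z,t^{\pm1}z]\cup[t^{\pm1}z,t^{\pm1}\omega).
\]
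Let $h'$ be the signed distance from $p$ to $z$ along $\Lambda$. Then
\[
D_{11}=\tau'+2h',\qquad \rho\le\tau'+2|h'|.
\]
We consider three possibilities for $h'\neq 0$.
\begin{itemize}
\item $h'>0$. Both rays $[p,t^{\pm1}\omega)$ begin with $[p,z]$, which meets $Y$ only in $p$. So $\Psi=0$, and the second equation gives $\tau'+2h'=\ell$.
\item $h'<0$ and $\tau'>0$. The two lines separate at $z\in(p,\omega)$. So $[p,t^{-1}\omega)$ meets $[p,\omega)$ exactly in $[p,z]$, and $\Psi<0$ by \eqref{eq:star}. The second equation gives $D_{11}\ge\ell$, that is, $\tau'\ge\ell+2|h'|>\tau$.
\item $h'<0$ and $\tau'=0$. Then $[z,p]\subseteq[p,\omega)\cap t[p,\omega)$, so $|h'|\le L$.
\end{itemize}
Thus $2|h'|\le\max(\ell,\tau',2L)$ in all cases, which proves (2).

Now suppose that $\tau'=\tau$. By the list above, $h'\ge0$. If $h'>0$, then $h'=h$. The segment $[p,z]$ is then the bridge from $Y$ to the axis of $t$, and $T'=T$ by (T3). If $h'=0$, then $D_{11}=\tau$, so the second equation forces $h=0$ and $\Psi=0$. The axis of $t$ passes through $p$, and its two directions at $p$ are those of the rays $[p,t^{\pm1}\omega)$. By \eqref{eq:leave} it meets $Y$ only in $p$. Again $T'=T$ by (T3).
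\end{proof}

The functions $D_{ij}$ are given by lengths of fixed elements only on bounded sets. To confine the solutions to a bounded set we perturb $s_0$.

\begin{lem}\label{lem:mu}
There is a current $\mu$ with $[\mu]\in\M_N$ such that:
\begin{enumerate}
\item $T$ is the only tree $T'\in\C$ with $\langle T',\mu\rangle=\langle T,\mu\rangle$;
\item $\langle T',\mu\rangle>0$ for every $T'\in\cvnbar$ whose length function vanishes on $A$;
\item $\rho$ is bounded on $\{T'\in\E:\langle T',\mu\rangle=\langle T,\mu\rangle\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:KL} there are attracting currents $\mu_k$ of atoroidal iwips with $\mu_k\to\eta_{s_0}$, and each $\mu_k$ satisfies (2). Property (3) follows from (2). Indeed, an unbounded sequence in the set in (3) would have a rescaled limit violating (2), so Lemma~\ref{lem:rho} applies.

Suppose that (1) fails for every $\mu_k$, with witnesses $T_k\in\C\setminus\{T\}$. Lemma~\ref{lem:three} gives $\|s_0\|_{T_\infty}=\lambda\|s_0\|_T$. We rule out its three cases.

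In case (a), $T_\infty\in\C$ because $\C$ is closed. This contradicts Lemma~\ref{lem:curve}(1).

In case (b), note that in a bounded neighborhood of $T$ the set $\C$ is defined by equations of the form $\langle T',\nu\rangle=\langle T,\nu\rangle$, with $\nu$ signed currents. These equations hold for $T_k$ with $k$ large, hence for $T_\infty$. Choosing $T_\infty$ in that neighborhood gives the same contradiction.

In case (c), $c_k\|s_0\|_{T_k}\to0$. Lemmas~\ref{lem:curve}(2) and~\ref{lem:rho} give $c_k|T_k|\to0$, contradicting $T_\infty\neq0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:prim} for $N\ge3$}

Fix $\mu$ as in Lemma~\ref{lem:mu}, and let $R$ be the bound in part (3) of that lemma. All types below refer to this $R$.

We first find elements $u_2,\dots,u_m$ in a single coset $u_2B_p$ such that $u_i$ has type $(i,1)$. By the choice of $\xi_2$, we can fix $k$ with $b_i^k\xi_2\in U_i$ for all $i\ge3$. Take $u_2\in A$ very close to $\zeta_1$, with $u_2^{-1}$ very close to $\xi_2$, and put $u_i=u_2b_i^{-k}$. Then $u_i$ is close to $\zeta_1$ and $u_i^{-1}$ is close to $b_i^k\xi_2$, as required. Symmetrically, there are $v_2,\dots,v_n$ in a single coset $B_qv_2$ such that $v_j$ has type $(1,j)$. Let $u_1$ have type $(1,1)$, and put
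\[
\nu_0=\eta_{tu_1},\qquad\nu_1=\frac1{m-1}\sum_{i\ge2}\eta_{tu_i},\qquad\nu_2=\theta\sum_{j\ge2}\eta_{tv_j}.
\]

We claim that the tuple
\begin{equation}\label{eq:tuple}
(\eta_{s_1},\ \eta_{s_2},\ \dots,\ \eta_{s_{3N-6}},\ \nu_0-\nu_1,\ \nu_0-\nu_2,\ \mu)
\end{equation}
pins $T$. Let $T'$ give it the same values as $T$. The first $3N-6$ entries show that $T'\in\E$, and the last one gives $\rho(T')\le R$. On $\{\rho\le R\}$ the intersection numbers with $\nu_0-\nu_1$ and $\nu_0-\nu_2$ differ from the functions \eqref{eq:two} by constants, by Lemma~\ref{lem:formula}. So $T'\in\C$, and $T'=T$ by Lemma~\ref{lem:mu}(1). This proves (P1). Condition (P2) follows from (P2) for $Y$ and Lemma~\ref{lem:mu}(2).

By Proposition~\ref{prop:open}, the tuple \eqref{eq:tuple} still pins $T$ when $\eta_{s_1}$ is replaced by $\eta_{s_1}+\varepsilon\nu_0$ for small $\varepsilon>0$. The new tuple has the same span as the $3N-3$ currents
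\[
\eta_{s_1}+\varepsilon\nu_0,\quad\eta_{s_1}+\varepsilon\nu_1,\quad\eta_{s_1}+\varepsilon\nu_2,\quad\mu,\quad\eta_{s_2},\ \dots,\ \eta_{s_{3N-6}},
\]
so these currents pin $T$. The first three are positive combinations of counting currents of elements of the proper free factors
\[
B_p*\langle tu_1\rangle,\qquad B_p*\langle tu_2\rangle,\qquad B_q*\langle v_2t\rangle
\]
respectively. Here we use that $B_p$ and $B_q$ contain conjugates of $s_1$, and that $tbv_2$ is conjugate to $v_2tb$. By Lemma~\ref{lem:simple}, the first four currents all represent points of $\M_N$. By Proposition~\ref{prop:open} they can be replaced by counting currents of primitive elements.

The remaining elements $s_2,\dots,s_{3N-6}$ are primitive in $F_N$. The element $s_2$ lies in $A$, so its circuit misses $e$. This completes the induction.\qed

\section{Spectrally rigid automorphic orbits}\label{s:orb}

The following observation goes back to \cite{SV,CLS}; see \cite{Ka2,Ra1} for this formulation.

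\begin{lem}\label{lem:W}
Let $S$ be spectrally rigid, and let $a$ be an element of a basis. For every $k\ge1$, some element of $S$ is conjugate to a cyclically reduced word beginning with $a^k$ or $a^{-k}$.
\end{lem}

\begin{proof}
Suppose not. Let $b$ be another element of the basis, and replace it by $c=ba^k$. In the new basis no circuit of an element of $S$ contains $cc$ or its inverse, since this would produce $a^{\pm k}$ in the old basis. Folding together short initial segments of the two ends of the petal $c$ changes the point of $\cvn$, but changes no length in $S$.
\end{proof}

For the orbits of ample subgroups, the conclusion of the next proposition is proved in \cite[Section 5]{CFKM}. We deduce it from rigidity alone.

\begin{prop}\label{prop:dense}
Let $S\subseteq F_N\setminus\{1\}$ be a spectrally rigid set contained in a finite union of $\Aut(F_N)$-orbits. Then the closure $Z$ of $\{[\eta_s]:s\in S\}$ contains $\M_N$.
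\end{prop}

\begin{proof}
There is a number $M$ such that every element of $S$ has length at most $M$ in some basis. Let $a$ be primitive, and let $X$ be the Cayley tree of a basis containing $a$. By Lemma~\ref{lem:W} there are cyclically reduced words $w_k$, conjugate to elements of $S$, that begin with $a^{\pm k}$.

\smallskip
\textbf{The case $N\ge3$.} We first find $T_a\in\cvnbar$ and $[\mu_a]\in Z$ with
\begin{equation}\label{eq:dual}
\|a\|_{T_a}=0=\langle T_a,\mu_a\rangle .
\end{equation}
Let $X_k$ be the Cayley tree of a basis in which $w_k$ has length at most $M$. Let $L_k\ge1$ be the least Lipschitz constant of an equivariant map $X\to X_k$. Put $T_k=X_k/L_k$, and let $f_k:X\to T_k$ be a $1$-Lipschitz equivariant map. By \cite{FM}, one of finitely many fixed nontrivial elements has the same length in $T_k$ as in $X$. So along a subsequence $T_k\to T_a\ne0$ and $\eta_{w_k}/\|w_k\|_X\to\mu_a\neq0$. Since $\|w_k\|_{T_k}\le M$ and $\|w_k\|_X\ge k$, we get $\langle T_a,\mu_a\rangle=0$.

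By bounded cancellation \cite[Lemma 3.1]{BFH}, $f_k$ maps every segment into the $N$-neighborhood of the segment joining the images of its endpoints. Let $o\in X$ be the identity vertex, which lies on the axis of $w_k$. Then $f_k(o)$ is within $N$ of the axis of $w_k$ in $T_k$, so $w_k$ moves it by at most $M+2N$. Since $a^{\pm k}o\in[o,w_ko]$, we obtain
\[
k\|a\|_{T_k}\le d\bigl(f_k(o),a^{\pm k}f_k(o)\bigr)\le M+3N.
\]
This proves \eqref{eq:dual}.

Now let $\varphi$ be an atoroidal iwip, and apply \eqref{eq:dual} to the primitive elements $\varphi^j(a)$. Passing to projective limits as $j\to\infty$ gives $T_\infty\in\cvnbar$ and $[\mu]\in Z$ with $\langle T_\infty,\mu_\varphi\rangle=0=\langle T_\infty,\mu\rangle$. By Proposition~\ref{prop:KL}(2), $[T_\infty]=[T_\varphi]$ and therefore $[\mu]=[\mu_\varphi]$. Proposition~\ref{prop:KL}(1) now gives $\M_N\subseteq Z$.

\smallskip
\textbf{The case $N=2$.} Let the basis be $\{a,b\}$. We show that $[\eta_{w_k}]\to[\eta_a]$. Let $\{y_1,y_2\}$ be a basis in which $w_k$ has length at most $M$. The axes of $y_1$ and $y_2$ in $X$ meet, since otherwise $X/F_2$ would be a barbell. After a simultaneous conjugation we may therefore assume that both are cyclically reduced. The cyclic word $w_k$ is then a concatenation of at most $M$ subwords of the $y_i^{\pm1}$. Hence some $y_i$ contains $a^{\pm r}$ with $r\ge k/(M+1)$.

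Let $(p_i,q_i)$ be the image of $y_i$ in $\mathbb Z^2$. If $q_i=0$, then $y_i=a^{\pm1}$. Otherwise, consecutive letters $b^{\pm1}$ in the cyclic word $y_i$ are separated by $\lfloor|p_i/q_i|\rfloor$ or $\lceil|p_i/q_i|\rceil$ letters $a^{\pm1}$ \cite{CMZ}. Since $|p_1q_2-p_2q_1|=1$, it follows for large $k$ that in both $y_1$ and $y_2$ consecutive letters $b^{\pm1}$ are separated by at least $r-2$ letters. So $w_k$ contains at most $M+\|w_k\|_X/(r-1)$ letters $b^{\pm1}$. Their proportion tends to zero, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
We may assume that $1\notin S$. By Theorem~\ref{thm:prim}, $T$ is pinned by $3N-3$ primitive elements. By Proposition~\ref{prop:dense}, the counting current of each of them is a limit of multiples of counting currents of elements of $S$. By Proposition~\ref{prop:open}(1), $T$ is pinned by $3N-3$ elements of $S$. The inequality is Proposition~\ref{prop:open}(2).
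\end{proof}

\section{The lower bound}\label{s:low}

If $T/F_N$ is trivalent, Theorem~\ref{thm:A}(2) is linear algebra. For general $T$ we use the invariance of the degree of a linear map on a balanced fan. This argument is familiar from tropical geometry; see for example \cite{GM}.

Fix $T\in\cvn$ and put $d=3N-3$. Let $\nu_1,\dots,\nu_d$ be real linear combinations of counting currents. For each blow-up $\Delta$ of $T/F_N$ let $F_\Delta:\R^{E\Delta}\to\R^d$ be the linear map with matrix $(n_e(\nu_i))$.

\begin{lem}\label{lem:degree}
If some $F_\Delta$ is invertible, then $\bigcup_\Delta F_\Delta(K_\Delta)=\R^d$.
\end{lem}

\begin{proof}
A facet of $K_\Delta$ corresponds to collapsing one new edge. The resulting graph has one vertex of valence four, so the facet lies in exactly three of the cones. Let $e_1,e_2,e_3$ be the three edges that resolve this vertex, and let $f_1,\dots,f_4$ be the edges containing its four half-edges. Every turn at the vertex crosses exactly two of $e_1,e_2,e_3$. Hence
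\[
n_{e_1}+n_{e_2}+n_{e_3}=n_{f_1}+n_{f_2}+n_{f_3}+n_{f_4}.
\]
Order the columns of the three matrices with the common edges first and $e_i$ last. Their determinants $\delta_i$ then satisfy $\delta_1+\delta_2+\delta_3=0$.

For $y\in\R^d$ let $\deg(y)$ be the sum of $|\det F_\Delta|$ over those $\Delta$ with $y\in F_\Delta(K_\Delta)$. This function is locally constant off the finitely many hyperplanes spanned by images of facets. Any two points off these hyperplanes are joined by a path that crosses one hyperplane at a time and avoids the images of faces of codimension two.

At a crossing, consider a facet whose image spans the hyperplane and contains the crossing point. The sign of $\delta_i$ records on which side the image of the $i$th adjacent cone lies. So this facet changes $\deg$ by $\pm(\delta_1+\delta_2+\delta_3)=0$. Thus $\deg$ is constant off the hyperplanes, and it is positive by hypothesis. The union in the statement is therefore dense, and it is closed.
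\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $x_1,\dots,x_{d-1}$ be nontrivial elements, and fix a blow-up $\Delta_0$. Distinct small vectors in $K_{\Delta_0}$ give distinct length functions. So the vectors $(n_e(\eta_x))_e$, $x\in F_N\setminus\{1\}$, span $\R^{E\Delta_0}$. We can therefore choose linear combinations $\nu_1^k,\dots,\nu_d^k$ of a fixed finite set of counting currents such that $\nu_i^k\to\eta_{x_i}$ for $i<d$ and the corresponding map $F_{\Delta_0}$ is invertible for each $k$.

Apply Lemma~\ref{lem:degree} to the point $(0,\dots,0,1)$. It gives a unit vector $v^k$ in some cone $K_\Delta$ with $\sum_ev^k_en_e(\nu_i^k)=0$ for all $i<d$. A subsequence converges to a unit vector $v$ in one cone. By \eqref{eq:lin}, the lengths of $x_1,\dots,x_{d-1}$ are constant along the path $T+rv$, for small $r\geq 0$.
\end{proof}

\section{Failure of strong spectral rigidity}\label{s:strong}

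Write $F_N=A*\langle t\rangle$. Let $T_0$ be the Bass--Serre tree of the HNN extension of $A$ over the trivial group with stable letter $t$, with edges of length one. Let $v$ be the vertex fixed by $A$, and put $e=[v,tv]$. Let $u\in A$ be nontrivial and not a proper power. For $0<r<1$ let $T_r$ be obtained from $T_0$ by equivariantly identifying the initial segments of length $r$ of $e$ and $ue$. These trees are \emph{pulls} in the sense of Horbez \cite{Ho}.

The quotient graph of groups of $T_r$ has vertex groups $A$ and $\langle u\rangle$. They are joined by an edge of length $r$ with group $\langle u\rangle$ and by an edge of length $1-r$ with trivial group. Since $\langle u\rangle$ is maximal cyclic, a nontrivial element fixes at most one edge, and $T_r$ is very small. We have
\begin{equation}\label{eq:pull}
\|w\|_{T_r}=\|w\|_{T_0}-2r\,n_u(w),
\end{equation}
where $n_u(w)$ is the number of occurrences of the form $t^{-1}u^kt$, $k\neq0$, in the cyclic normal form of $w$. Equivalently, $n_u(w)$ counts the translates of the turns $(e,u^ke)$ in one period of the axis of $w$ in $T_0$. Since $n_u(t^{-1}utu)=1$, the trees $T_r$ are distinct.

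It remains to choose $u$ so that $n_u$ vanishes on given orbits. Words that occur in no element of a given orbit were constructed in \cite{KOOS}, by concatenating many words that occur in no primitive element. We need such words of the special form $t^{-1}u^kt$, and this requires a different argument. It uses the last fold of a Stallings sequence \cite{St}, as in the proof of Whitehead's lemma in \cite{HW}. One-edge free splittings are given edge length one.

\begin{lem}\label{lem:u}
Let $A$ have rank at least two. For every $M$ there is $u\in A$, not a proper power, with $\|u\|_\Sigma>M+1$ for every one-edge free splitting $\Sigma$ of $A$.
\end{lem}

\begin{proof}
Let $\nu$ be the sum of the counting currents of the nontrivial words of length at most two in a basis of $A$, so that $\langle\Sigma,\nu\rangle=|\Sigma|\ge1$. Choose elements $u_k$ that are not proper powers, and $c_k>0$, with $\eta_{u_k}/c_k\to\nu$. Since $\nu$ is not a multiple of a counting current, $c_k\to\infty$. The intersection numbers converge uniformly on the compact set of very small $A$-trees with $|\cdot|=1$. So for large $k$ we have $\|u_k\|_\Sigma\ge c_k|\Sigma|/2\ge c_k/2$ for all $\Sigma$.
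\end{proof}

\begin{prop}\label{prop:block}
Let $N\ge3$, and let $u$ be as in Lemma~\ref{lem:u}. If $w\in F_N$ has length at most $M$ in some basis, then $n_u(w)=0$.
\end{prop}

\begin{proof}
Suppose that $n_u(w)>0$. Call a marked rose \emph{adapted} if one of its petals, denoted $t'$, defines the splitting $T_0$. The other petals then form a subrose representing $A$. In every adapted rose, the circuit of $w$ contains a subpath $(t')^{\mp1}u'(t')^{\pm1}$, where $u'$ is a loop in the subrose representing a conjugate of $u^k$ with $k\neq0$.

Let $R_0$ be a marked rose in which $w$ has length at most $M$. Consider marking-preserving maps $f:R_0\to R$ to adapted roses that send the vertex to the vertex and petals to edge-paths. Choose $R$ and $f$ so that the total length of these paths is minimal. The paths are then reduced. If $f$ is an isomorphism, then $u'$ has length at most $M$, contradicting the choice of $u$.

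Otherwise, after subdividing $R_0$, the map $f$ is a nonempty composition of folds, each a homotopy equivalence. Let $\Theta\to R$ be the last fold. The graph $\Theta$ has two vertices $v_1,v_2$. The folded edges are a loop at $v_1$ and an edge from $v_1$ to $v_2$, both mapping to one petal $x$. Every other petal has a unique lift to $\Theta$. Collapsing the folded edge from $v_1$ to $v_2$ gives a marked rose $R'$. Since $R_0\to\Theta$ is onto, the composition $R_0\to\Theta\to R'$ has smaller total length than $f$. So $R'$ is not adapted.

If $x\ne t'$, then the lift of $t'$ defines the splitting $T_0$ in both $\Theta$ and $R'$, so $R'$ is adapted. Hence $x=t'$. If all other edges of $\Theta$ were loops at one vertex, then $R'$ would be the same marked rose as $R$. So the half-edges of the subrose are divided into two nonempty sets, according to whether their lifts are at $v_1$ or at $v_2$. Separating these two sets by a new edge defines a one-edge free splitting $\Sigma$ of $A$.

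The circuit of $w$ in $R$ is a concatenation of at most $M$ subpaths of images of petals of $R_0$. Each of these subpaths lifts to $\Theta$. So all but at most $M$ of the turns of $u'$ lift to $\Theta$, and a turn that lifts does not cross the new edge. Closing up the loop $u'$ adds at most one crossing. Hence $\|u\|_\Sigma\le\|u^k\|_\Sigma\le M+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There is a number $M$ such that every element of $S$ has length at most $M$ in some basis. Choose $u$ by Lemma~\ref{lem:u}. By Proposition~\ref{prop:block} and \eqref{eq:pull}, the trees $T_r$ all agree on $S$.
\end{proof}

\begin{rem}\label{rem:two}
Let $S$ be as in Theorem~\ref{thm:A}(1). By Proposition~\ref{prop:dense} and continuity of the intersection form, two trees in $\cvnbar$ that agree on $S$ agree on all primitive elements. By the main theorem of \cite{Ho}, they are equal or are pulls of a common tree. So pulling is the only obstruction to strong rigidity of $S$.

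For $F_2=F(a,t)$, the description in \cite[Section 2.2]{Ho} shows that two such distinct trees are, up to an automorphism and a common scaling, $T_r$ and $T_{r'}$ with $u=a$ and $0\le r<r'\le1$. Here $T_1$ is the limit of $T_r$ as $r\to1$. Suppose that $g$ is conjugate neither to a power of a primitive element nor to a power of $[a,t]$. Its orbit is spectrally rigid by \cite{CFKM}, and it contains an element $w$ with zero exponent sum in $t$. Since $w$ is not conjugate into $\langle a\rangle$, we have $n_a(w)>0$, so $w$ separates $T_r$ from $T_{r'}$. Thus $\Aut(F_2)g$ is strongly spectrally rigid, and Theorem~\ref{thm:B} fails for $N=2$.
\end{rem}

\section{Open problems}

Our proof of Theorem~\ref{thm:A} uses compactness and gives no bound on the lengths of the elements $s_i$.

\begin{prob}
How short can $3N-3$ primitive elements determining $T\in\cvn$ be? Can the number of edges in their circuits be bounded in terms of $N$ alone?
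\end{prob}

Theorem~\ref{thm:B} shows that some boundary trees are not determined even by a whole orbit. The following refines \cite[Problem 6.6]{CFKM}.

\begin{prob}
Given a spectrally rigid orbit $Hg$, which trees $T\in\cvnbar\setminus\cvn$ are determined in $\cvnbar$ by finitely many elements of $Hg$, and how many are needed?
\end{prob}

\end{document}
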